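\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GL}{GL}
\newcommand{\diamd}{\overrightarrow{\mathrm{diam}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{On primitive coherent configurations of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \( \eps > 0 \), and let \( \X \) be a primitive coherent configuration on \( n \) points with a constituent graph of diameter at least \( n^\eps \). We prove that if \( n \) is large, then \( \X \) consists of the orbital graphs of a primitive affine group. The point stabilizer embeds into \( \GL_r(\Z) \) for some \( r \leq 1/\eps \), and the largest diameter has order of magnitude \( n^{1/r} \). Hence all other primitive coherent configurations have diameter \( n^{o(1)} \). This solves a problem discussed by Mar\'oti and Skresanov.
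\end{abstract}

\section{Introduction}

A (homogeneous) \emph{coherent configuration} \( \X \) on a finite set \( \Omega \) is a partition of \( \Omega \times \Omega \) into classes, called \emph{colours}, with three properties. The diagonal is a colour, the transpose of a colour is a colour, and for any colours \( S, S' \) the number of points \( z \) with \( (x,z) \in S \) and \( (z,y) \in S' \) depends only on the colour of \( (x,y) \). Nondiagonal colours, viewed as directed graphs, are the \emph{constituent graphs}, and \( \X \) is \emph{primitive} if all of them are connected. We write \( \diamd(\X) \) for the largest directed diameter of a constituent graph, and \( \diam(\X) \) for the largest diameter when orientations are ignored.

The orbits of a transitive permutation group on pairs of points form its \emph{orbital configuration}. By Higman's criterion~\cite{Higman}, it is primitive exactly when the group is. An important example is a primitive \emph{affine} group \( VG \), where \( V \simeq \F_p^d \) acts on itself by translations and \( G \leq \GL(V) \) is irreducible. A general coherent configuration, however, need not have any nontrivial automorphisms.

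Primitive groups of bounded orbital diameter were studied by Liebeck, Macpherson and Tent~\cite{LMT}. At the opposite end lies the problem of finding an \( n^{o(1)} \) bound for the diameters of primitive coherent configurations on \( n \) points, one of the motivations of the work of Mar\'oti and Skresanov~\cite{AS}. Pyber~\cite{Pyber} proved a logarithmic bound for primitive distance-regular graphs other than cycles. It is shown in~\cite{AS} that no \( n^{o(1)} \) bound holds for affine groups, although their diameters are at most \( 9d^3 \) when \( p \) divides \( |G| \), by a theorem of Skresanov~\cite{Sk1}. Our main result says that affine groups are the only obstruction, and determines which of them occur.

\begin{theorem}\label{main}
For every \( \eps > 0 \) there is a constant \( C \) with the following property. Let \( \X \) be a primitive coherent configuration on \( n \geq C \) points with \( \diamd(\X) \geq n^\eps \). Then \( \X \) is the orbital configuration of a primitive affine group \( VG \), where \( V \simeq \F_p^d \). Moreover, for some integer \( r \) with \( d \leq r \leq 1/\eps \), the group \( G \) embeds into \( \GL_r(\Z) \) as a subgroup irreducible over \( \Q \), the module \( V \) is a quotient of \( \Z^r \), and
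\[ C^{-1} n^{1/r} \leq \diam(\X) \leq \diamd(\X) \leq C n^{1/r}. \]
\end{theorem}

\begin{corollary}\label{limits}
Primitive coherent configurations on \( n \) points which are not orbital configurations of affine groups satisfy \( \diamd(\X) \leq n^{o(1)} \). Over all primitive coherent configurations, the limit points of \( \log \diamd(\X) / \log n \) as \( n \to \infty \) are exactly \( 0, 1, \frac12, \frac13, \dots \).
\end{corollary}

All these exponents occur. For odd \( p \), the group of signed permutation matrices acting on \( \F_p^r \) gives diameter \( r(p-1)/2 \) by~\cite[Proposition~7.1]{AS}, and complete graphs give the exponent \( 0 \). Our proof uses compactness, so it yields no explicit rate in the bound \( n^{o(1)} \). In particular, it does not give a polylogarithmic bound in the non-affine case.

The closest earlier results describe \emph{vertex-transitive} graphs of diameter at least \( n^\eps \), see~\cite{BFT, BT, TT}. They rest on the Breuillard--Green--Tao theorem on approximate groups~\cite{BGT}, and so need a group from the start. In Theorem~\ref{main} the group has to be constructed. We do not assume that the configuration is commutative, and we do not use the classification of finite simple groups.

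The proof begins by embedding \( \Omega \) into a Euclidean space so that small balls lie extremely close to subspaces of bounded dimension. This produces a connected relation of bounded valency. The key step, Lemma~\ref{homog}, shows that all balls of a given bounded radius in this relation are isomorphic as coloured graphs. Gromov's theorem then provides an eigenspace of bounded dimension, in which the local isomorphisms extend to global symmetries.

Several ingredients have known models. The volume argument in Lemma~\ref{flat} is in the spirit of Colding--Minicozzi~\cite{CM} and Kleiner~\cite{Kleiner}. Lemmas~\ref{extend} and~\ref{global} follow the local criterion for regular point systems~\cite{DDSG}, see also~\cite{ST}. Euclidean embeddings were used in~\cite{BB} to classify primitive symmetric schemes with a multiplicity three. Lemma~\ref{elem} uses Schur's multiplier argument~\cite[\S 23]{Wielandt}, and the lattice argument of Lemma~\ref{lattice} is familiar from Waring's problem modulo a prime~\cite{CCP}.

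\section{Proof of the main result}

Let \( \X \) be a primitive coherent configuration on \( \Omega \), and let \( n = |\Omega| \). A \emph{relation} is a union of colours. For a relation \( S \), write \( A_S \) for its adjacency matrix and put \( S(x) = \{ y \mid (x,y) \in S \} \).

Let \( \A \) be the space of real matrices whose \( (x,y) \) entry depends only on the colour of \( (x,y) \). It contains the identity matrix \( I \) and the all-ones matrix, and is closed under transposition, matrix products and entrywise products. If \( K \in \A \) is symmetric, then every function of \( K \) is a polynomial in \( K \), so it lies in \( \A \). Distances in a symmetric relation depend only on colours. In particular, balls of equal radius have equal size.

Call a map \( w \) from \( \Omega \) to a Euclidean space \emph{coherent} if its Gram matrix \( (\langle w(x), w(y) \rangle)_{x,y} \) lies in \( \A \). The \emph{dimension} of \( w \) is the dimension of the span of \( w(\Omega) \). Direct sums and tensor products of coherent maps are coherent, and so is the map \( (Mw)(x) = \sum_y M(x,y) w(y) \) for \( M \in \A \).

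For coherent \( w \), the length \( \|w(x)\| \) is constant and \( \|w(x)-w(y)\| \) depends only on the colour of \( (x,y) \). Primitivity therefore gives
\begin{equation}\label{prim}
\|w(x')-w(y')\| \leq n \|w(x)-w(y)\| \quad \text{for all } x', y' \text{ and all } x \neq y.
\end{equation}
Thus a nonconstant coherent map is injective.

We write \( \delta_x \) for the standard basis vectors of \( \R^\Omega \). We often use the packing bound: a ball of radius \( a \) in \( \R^N \) contains at most \( (1+2a/b)^N \) points at mutual distances at least \( b \). The following result reduces the problem to undirected diameters.

\begin{lemma}[{\cite{Sk2}}]\label{directed}
There is an absolute constant \( c \) such that for \( n \geq 2 \) we have \( \diamd(\X) \leq c\,(\diam(\X) \log n)^c \).
\end{lemma}

In Sections~\ref{secLocal}--\ref{secGlobal} we consider a \emph{sequence} of primitive coherent configurations with \( n \to \infty \) and \( \diam(\X) \geq n^\eps \). Our aim is to show that a subsequence consists of orbital configurations of affine groups \( VG \) with \( |G| \) bounded. The index of the sequence is suppressed. The words \emph{fixed} and \emph{bounded} mean independent of \( n \), and each statement is asserted for all \( n \) sufficiently large in terms of the fixed parameters in it.

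\subsection{A relation of bounded valency}\label{secLocal}

Let \( \Gamma \) be a symmetrized constituent graph of diameter \( \Delta \geq n^\eps \), and let \( \beta(s) \) be the size of a \( \Gamma \)-ball of radius \( s \). Let \( Q_s \in \A \) have entry \( 1/\beta(s) \) at pairs of \( \Gamma \)-distance at most \( s \), and zeros elsewhere. This matrix is symmetric and stochastic, so it has operator norm \( 1 \).

Among the powers of \( 3 \) in \( [1, \Delta] \), choose \( t = 3^\nu \) minimizing \( \beta(t) t^{-2/\eps} \). Comparison with the largest such power gives \( t^{-2/\eps} \leq n (3/\Delta)^{2/\eps} \). Hence
\begin{equation}\label{scale}
t \geq n^{\eps/2}/3, \qquad \beta(t) \leq (t/s)^{2/\eps} \beta(s) \text{ for all powers of three } 1 \leq s \leq t.
\end{equation}
Define
\[ W = Q_{3^{\nu-1}} \cdots Q_3 Q_1, \qquad u(x) = W\delta_x / \|W\delta_x\|. \]
The map \( u \) is coherent. Each \( W\delta_x \) is a probability vector supported within distance \( (t-1)/2 \) of \( x \), so \( \|W\delta_x\| \geq \beta(t)^{-1/2} \). Consequently
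\begin{equation}\label{norm}
\Big\| \sum_x c_x u(x) \Big\|^2 \leq \beta(t) \|c\|^2 \quad \text{for all } c \in \R^\Omega.
\end{equation}
Points at distance \( \Delta \) have orthogonal images, so~\eqref{prim} gives
\begin{equation}\label{sep}
\|u(x)-u(y)\| \geq 1/n \quad \text{for } x \neq y.
\end{equation}

\begin{lemma}\label{flat}
For fixed \( \gamma, C > 0 \) there is a fixed \( N \) with the following property. No \( \Gamma \)-ball of radius at most \( t n^{-\gamma} \) contains points \( x_1, \dots, x_N \) such that each \( u(x_i) \) is at distance more than \( n^{-C} \) from the span of \( u(x_1), \dots, u(x_{i-1}) \). In particular, the image of such a ball lies within \( n^{-C} \) of a subspace of dimension less than \( N \).
\end{lemma}
\begin{proof}
Let the ball have centre \( z \) and radius \( s \). We may assume that \( s \geq 1 \). Consider \( j < \nu \) with \( 3^j \geq 2s \). If a vector is supported on our ball, then after applying \( Q_1, \dots, Q_{3^{j-1}} \) it is supported on the ball of radius \( 3^j \) around \( z \).

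The restriction of \( Q_{3^j} \) to vectors with this support has \( \beta(3^j) \) columns, each of squared length \( 1/\beta(3^j) \). So the squares of its singular values sum to \( 1 \). By the inequality of arithmetic and geometric means, it multiplies \( N \)-dimensional volumes by at most \( N^{-N/2} \). The other factors of \( W \) do not increase volumes.

There are at least \( \log_3(t/s) - 2 \geq (\gamma/2)\log_3 n \) such indices \( j \), and \( \|W\delta_x\| \geq n^{-1/2} \). Hence the parallelepiped spanned by \( u(x_1), \dots, u(x_N) \) has volume at most
\[ n^{N(1/2 - (\gamma/4)\log_3 N)}. \]
For a large fixed \( N \) this is at most \( n^{-CN} \). The volume is the product of the distances in the statement, which proves the first claim. The second follows by choosing points greedily.
\end{proof}

By~\eqref{scale}, the lemma with \( \gamma = \eps/5 \) applies to all \( \Gamma \)-balls of radius at most \( n^{\eps/4} \).

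\begin{lemma}\label{relation}
There are a connected symmetric relation \( R \) and a fixed \( D \) such that \( R \)-adjacent points are at \( \Gamma \)-distance at most \( n^{\eps/8} \), and for every fixed integer \( k \geq 1 \) an \( R \)-ball of radius \( k \) has at most \( (2k)^D \) points.
\end{lemma}
\begin{proof}
Let \( \rho(s) \) be the minimum of \( \|u(x)-u(y)\| \) over distinct points at \( \Gamma \)-distance at most \( s \). By~\eqref{sep}, we have \( 1/n \leq \rho(s) \leq 2 \) for \( s \geq 1 \). Put \( a = 16/\eps \) and choose an integer \( s \in [1, n^{\eps/4}] \) minimizing \( s^a \rho(s) \). Comparison with \( s = 1 \) gives \( s^a \leq 2n \), so \( s \leq n^{\eps/8} \). For fixed \( k \) we have \( 2ks \leq n^{\eps/4} \), and hence \( \rho(2ks) \geq (2k)^{-a}\rho(s) \).

Let \( R \) consist of the pairs at which the minimum \( \rho(s) \) is attained. It is a symmetric relation, and it is connected by primitivity. An \( R \)-ball of radius \( k \) lies in a \( \Gamma \)-ball of radius \( ks \). The images of its points are within \( k\rho(s) \) of the image of the centre, and their mutual distances are at least \( \rho(2ks) \).

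Apply Lemma~\ref{flat} with \( \gamma = \eps/5 \) and \( C = 2 \), and project to the resulting subspace. By~\eqref{sep}, mutual distances decrease by a factor of at most two. The packing bound shows that there are at most \( (1+4k(2k)^a)^N \leq (2k)^{(a+3)N} \) points.
\end{proof}

\subsection{Local isomorphisms}

Write \( B_k(x) \) for the \( R \)-ball of radius \( k \) around \( x \), and choose a base point \( o \). A \emph{\( k \)-isomorphism from \( x \) to \( y \)} is a bijection \( B_k(x) \to B_k(y) \) which takes \( x \) to \( y \) and preserves the colours of all pairs. It preserves \( R \)-distances, so it restricts to a \( k' \)-isomorphism on \( B_{k'}(z) \) whenever \( k' \leq k \) and \( z \in B_{k-k'}(x) \).

The number of \( k \)-isomorphisms from \( o \) to \( x \) is not controlled by the axioms of a coherent configuration. We show that it is nevertheless a linear function of a coherent map.

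\begin{lemma}\label{count}
Let \( k \) be fixed, and let \( o_1 = o, o_2, \dots, o_b \) be the points of \( B_k(o) \). Let \( w \) be an injective coherent map whose values are unit vectors, and let \( P \) be a polynomial of bounded degree in \( b \) vector variables. Then there are a coherent map \( T \) and a vector \( \ell \) such that, for all \( x \),
\[ \sum_\alpha P\big(w(\alpha(o_1)), \dots, w(\alpha(o_b))\big) = \langle \ell, T(x) \rangle, \]
where \( \alpha \) runs over the \( k \)-isomorphisms from \( o \) to \( x \). Each \( T(x) \) is a sum of boundedly many tensor products of a bounded number of vectors \( 1 \oplus w(y) \) with \( y \in B_{3k}(x) \). If \( w = u \) and \( P = 1 \), then \( \|\ell\| \leq n^{O(1)} \).
\end{lemma}
\begin{proof}
Let \( S_{ij} \) be the colour of \( (o_i, o_j) \). The \( k \)-isomorphisms from \( o \) to \( x \) correspond to tuples \( (y_1, \dots, y_b) \) with \( y_1 = x \) and \( (y_i,y_j) \in S_{ij} \) for all \( i,j \). To enumerate them, choose points
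\[ y_{ij} \in S_{1i}(x), \qquad z_{ij} \in S_{ij}(y_{ij}) \]
independently for each pair \( (i,j) \), and impose the equalities \( y_{ij} = y_{ii} \) and \( z_{ij} = y_{jj} \). All chosen points lie in \( B_{3k}(x) \).

Only boundedly many colours join points at \( R \)-distance at most \( 6k \). Let \( c \) run over the values of \( \langle w(y), w(z) \rangle \) on the nondiagonal ones, and put \( q(\xi) = \prod_c (\xi-c)/(1-c) \). For \( y,z \in B_{3k}(x) \), the number \( q(\langle w(y),w(z) \rangle) \) equals \( 1 \) if \( y = z \), and \( 0 \) otherwise. So the required sum is the sum, over all independent choices, of
\[ P\big(w(y_{11}), \dots, w(y_{bb})\big) \prod_{i,j} q\big(\langle w(y_{ij}), w(y_{ii}) \rangle\big)\, q\big(\langle w(z_{ij}), w(y_{jj}) \rangle\big). \]
This is a polynomial of some bounded degree \( e \) in the vectors \( w(y_{ij}) \) and \( w(z_{ij}) \), and its coefficients do not depend on \( x \). Put \( \widehat w = (1 \oplus w)^{\otimes e} \). Then the polynomial can be written as \( \langle \ell, \bigotimes_{i,j} \widehat w(y_{ij}) \otimes \widehat w(z_{ij}) \rangle \), where \( \|\ell\| \) is at most the sum of the absolute values of its coefficients. Summing over all choices gives the formula, with the coherent map
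\[ T = \bigotimes_{i,j} A_{S_{1i}}\big(\widehat w \otimes A_{S_{ij}} \widehat w\big). \]
If \( w = u \), then each vector has \( n \) coordinates, and \( 1-c \geq 1/(2n^2) \) by~\eqref{sep}. This gives the last claim.
\end{proof}

\begin{lemma}\label{homog}
For every fixed \( k \), there is a \( k \)-isomorphism between any two points.
\end{lemma}
\begin{proof}
Let \( f(x) \) be the number of \( k \)-isomorphisms from \( o \) to \( x \). Then \( 0 \leq f(x) \leq b! \), where \( b = |B_k(o)| \), and \( f(o) \geq 1 \). It suffices to prove that \( f \) is constant. We will find a coherent map which controls the variation of \( f \) and takes two distinct points close together.

By Lemma~\ref{count} with \( w = u \), we have \( f(x) = \langle \ell, T(x) \rangle \) with \( \|\ell\| \leq n^{O(1)} \). Put
\[ F(x) = f(x)u(x), \qquad T'(x) = \|\ell\|\, T(x) \otimes u(x), \qquad \mu = (b!)^2 \beta(t), \]
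and let \( K \in \A \) be the Gram matrix of \( T' \). One linear contraction takes \( T'(x) \) to \( F(x) \) for all \( x \). Together with~\eqref{norm}, this gives
\[ \Big\| \sum_x c_x F(x) \Big\|^2 \leq \min\{ c^{\mathsf T} K c,\ \mu\|c\|^2 \} \quad \text{for all } c \in \R^\Omega. \]

Let \( \Pi \in \A \) be obtained from \( K \) by replacing each eigenvalue \( \lambda \) with \( \min\{\lambda,\mu\} \), and define the coherent map \( w(x) = \Pi^{1/2}\delta_x \). Split \( c \) into its components in the eigenspaces of \( K \) with \( \lambda \leq \mu \) and with \( \lambda > \mu \). Applying the first bound to the former and the second to the latter, we get \( \|\sum_x c_xF(x)\|^2 \leq 2c^{\mathsf T}\Pi c \). Since \( \|F(x)\| = f(x) \), it follows that
\begin{equation}\label{lip}
|f(x)-f(y)| \leq \|F(x)-F(y)\| \leq \sqrt2\, \|w(x)-w(y)\|.
\end{equation}

\emph{Claim. For every fixed \( \gamma \in (0,\eps/4] \) there is a fixed \( N(\gamma) \) such that \( w \) maps each \( \Gamma \)-ball of radius at most \( tn^{-\gamma} \) to within \( 1/n \) of a subspace of dimension at most \( N(\gamma) \).}

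For \( x \) in such a ball, \( T'(x) \) involves only vectors \( u(y) \) with \( y \) in the concentric ball of radius \( tn^{-\gamma} + 3kn^{\eps/8} \leq tn^{-\gamma/2} \). Apply Lemma~\ref{flat} to this larger ball, and replace each \( u(y) \) by its projection to the resulting subspace. The vector \( T'(x) \) changes by \( O(\|\ell\| n^{-C}) \), which is at most \( 1/n \) for a large fixed \( C \). The new vectors lie in a common subspace of bounded dimension. Since \( K - \Pi \) is positive semidefinite, one linear contraction takes \( T'(x) \) to \( w(x) \) for all \( x \). The claim follows.

Next we bound the common length of the vectors \( w(x) \). Fix \( \gamma \) as in the claim, and let \( s \) be the largest power of \( 3 \) with \( 2s \leq tn^{-\gamma} \). Then \( t/s \leq 6n^\gamma \). A maximal family of disjoint \( \Gamma \)-balls of radius \( s \) has at most \( n/\beta(s) \) members, and the concentric balls of radius \( 2s \) cover \( \Omega \). So all \( w(x) \) lie within \( 1/n \) of a single subspace \( U \) with \( \dim U \leq N(\gamma)n/\beta(s) \).

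The matrix \( \sum_x w(x)w(x)^{\mathsf T} = \Pi \) has eigenvalues at most \( \mu \). Therefore \( \sum_x \|w(x)\|^2 \leq \mu \dim U + 1/n \). Dividing by \( n \) and using~\eqref{scale}, we obtain
\[ \|w(x)\|^2 \leq (b!)^2 N(\gamma) \frac{\beta(t)}{\beta(s)} + \frac{1}{n^2} = O(n^{2\gamma/\eps}). \]
The map \( w \) does not depend on \( \gamma \), and \( \gamma \) may be arbitrarily small. Hence \( \|w(x)\| \leq n^{o(1)} \).

Finally, a \( \Gamma \)-ball of radius \( n^{\eps/4} \) has at least \( n^{\eps/4} \) points. By the claim with \( \gamma = \eps/5 \), their images lie within \( 1/n \) of a ball of radius \( n^{o(1)} \) in a space of bounded dimension. The packing bound gives distinct points \( x,y \) with \( \|w(x)-w(y)\| \leq 1/2 \). The same inequality holds for every pair of the colour of \( (x,y) \). Since \( f \) is integer-valued, \eqref{lip} shows that it is constant along the edges of this constituent graph. By primitivity, \( f \) is constant.
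\end{proof}

\begin{lemma}\label{extend}
After passing to a subsequence, there is a fixed \( k_0 \geq 1 \) such that, for every fixed \( k \geq k_0 \), each \( k_0 \)-isomorphism extends to exactly one \( k \)-isomorphism.
\end{lemma}
\begin{proof}
Take \( N \) from Lemma~\ref{flat} with \( \gamma = \eps/5 \) and \( C = 2 \). For some \( j < N \), the set \( u(B_{j+1}(o)) \) lies within \( n^{-2} \) of the span \( U \) of \( u(B_j(o)) \). Otherwise, choosing one point from each successive ball would contradict that lemma.

Let \( \alpha \) be a \( (j+1) \)-isomorphism from \( o \) to itself which is the identity on \( B_j(o) \). Since \( \alpha \) preserves colours, \( u(y) \) and \( u(\alpha(y)) \) have the same projection to \( U \) for each \( y \in B_{j+1}(o) \). So they are at distance at most \( 2n^{-2} \), and \( \alpha(y) = y \) by~\eqref{sep}. Thus \( \alpha \) is the identity. By Lemma~\ref{homog}, the same holds with any point in place of \( o \).

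Suppose that a \( k \)-isomorphism from \( x \) to itself is the identity on \( B_i(x) \), where \( j \leq i < k \). Applying the previous paragraph at each point of \( B_{i-j}(x) \), we see that it is the identity on \( B_{i+1}(x) \). Hence, for \( k \geq j \), a \( k \)-isomorphism is determined by its restriction to the ball of radius \( j \).

By Lemma~\ref{homog}, the number \( \omega_k \) of \( k \)-isomorphisms between two points does not depend on the points. It is bounded, and nonincreasing for \( k \geq j \). A diagonal argument gives a subsequence along which \( j \) and each \( \omega_k \) are eventually constant. Choose \( k_0 > j \) beyond which the limiting values of \( \omega_k \) are all equal. Then restriction from radius \( k \) to radius \( k_0 \) is an injection between sets of equal size.
\end{proof}

A \emph{frame} is a \( k_0 \)-isomorphism from \( o \) to some point. We use the same letter for a frame and for its extensions.

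The next step uses three classical results. A finitely generated group of polynomial growth is virtually nilpotent~\cite{Gromov}. A finitely generated virtually nilpotent group is finitely presented. In such a group, the size of the ball of radius \( k \) lies between two positive constant multiples of a power of \( k \)~\cite{Bass, Guivarch}.

\begin{lemma}\label{eigen}
After passing to a subsequence, \( \A \) contains a nonzero orthogonal projection \( E \) of bounded rank which annihilates constant vectors.
\end{lemma}
\begin{proof}
Let \( \Sigma \) be the set of frames \( \sigma \) with \( \sigma(o) \in B_1(o) \). For a frame \( \alpha \) and \( \sigma \in \Sigma \), the composition \( \alpha\cdot\sigma = \alpha \circ \sigma \) is a frame, where \( \alpha \) is extended to \( B_{k_0+1}(o) \). By uniqueness of extensions, for fixed \( k \) we have
\begin{equation}\label{word}
(\cdots((\alpha\cdot\sigma_1)\cdot\sigma_2)\cdots)\cdot\sigma_k = \alpha \circ \tau, \qquad \text{where } \tau = \sigma_1 \circ \dots \circ \sigma_k.
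\end{equation}
The inverse of the extension of \( \sigma \) restricts to an element of \( \Sigma \). So \( \Sigma \) acts as a symmetric set of permutations of the frames, containing the identity. Let \( L \) be the group it generates.

By~\eqref{word}, an element of \( \Sigma^k \) is determined by a frame \( \tau \) with \( \tau(o) \in B_k(o) \). Hence \( |\Sigma^k| \leq \omega_{k_0}(2k)^D \) for every fixed \( k \). Also, as \( \sigma \) ranges over \( \Sigma \), the point \( (\alpha\cdot\sigma)(o) \) ranges over \( B_1(\alpha(o)) \). Induction gives, for \emph{all} \( k \),
\begin{equation}\label{balls}
\{ (\alpha\cdot h)(o) \mid h \in \Sigma^k \} = B_k(\alpha(o)).
\end{equation}

Pass to a subsequence with \( |\Sigma| \) constant, and view \( L \) as a quotient of a fixed free group. By a diagonal argument, we may assume that each word is either eventually trivial or eventually nontrivial in \( L \). The eventually trivial words form a normal subgroup, and the quotient \( L_\infty \) has polynomial growth. So \( L_\infty \) is virtually nilpotent and finitely presented. Therefore \( L \) is a quotient of \( L_\infty \) for large \( n \).

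In \( L_\infty \), the ratio \( |\Sigma^{21k}|/|\Sigma^k| \) is bounded uniformly in \( k \). Choose a maximal family of disjoint sets \( h\Sigma^k \) with \( h \in \Sigma^{20k} \). The corresponding sets \( h\Sigma^{2k} \) cover \( \Sigma^{20k} \), and their number is bounded uniformly in \( k \). This covering descends to \( L \).

The diameter \( \Delta_R \) of \( R \) tends to infinity, since the valency is bounded. Take \( k = \lfloor \Delta_R/10 \rfloor \), so that \( 8k < \Delta_R \leq 20k \). By~\eqref{balls}, boundedly many balls of radius \( 2k \) cover \( \Omega \). Thus \( n/|B_{2k}(o)| \leq M \) for a fixed \( M \). There are also two disjoint balls of radius \( 4k \), so \( n/|B_{4k}(o)| \geq 2 \).

Let \( Q \in \A \) be the matrix of averaging over \( R \)-balls of radius \( 2k \). Let \( \theta_2, \dots, \theta_n \) be its eigenvalues on the orthogonal complement of the constants. The columns of \( Q^2 \) are probability vectors supported on balls of radius \( 4k \). Hence
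\[ 1 + \sum_{i \geq 2} \theta_i^2 = \frac{n}{|B_{2k}(o)|} \leq M, \qquad 1 + \sum_{i \geq 2} \theta_i^4 \geq \frac{n}{|B_{4k}(o)|} \geq 2. \]
So some \( \theta_i \) satisfies \( \theta_i^2 \geq 1/M \), and its multiplicity is at most \( M^2 \). Let \( E \) be the projection onto its eigenspace within the orthogonal complement of the constants.
\end{proof}

\subsection{The affine group}\label{secGlobal}

Let \( m \) be the rank of \( E \), and identify the image of \( E \) with \( \R^m \). The coherent map \( v(x) = \sqrt{n/m}\, E\delta_x \) takes unit vectors as values, and
\begin{equation}\label{tight}
\sum_x v(x) = 0, \qquad \sum_x v(x)v(x)^{\mathsf T} = \frac nm I.
\end{equation}
In particular, \( v \) is nonconstant and hence injective. Let \( H \) be the group of all permutations of \( \Omega \) which preserve the colours of pairs at \( R \)-distance at most \( 2k_0+2 \).

\begin{lemma}\label{global}
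For every fixed \( k \geq k_0 \), restriction to \( B_k(o) \) is a bijection from \( H \) onto the set of \( k \)-isomorphisms from \( o \) to points of \( \Omega \). For every fixed \( m' \), the group \( H \) preserves all matrices in \( \A \) of rank at most \( m' \).
\end{lemma}
\begin{proof}
An element of \( H \) restricts to a \( (k_0+1) \)-isomorphism on each ball of radius \( k_0+1 \). By Lemma~\ref{extend} and the connectivity of \( R \), it is determined by the frame it induces on \( B_{k_0}(o) \).

Let \( M \in \A \) have rank at most \( m' \), and let \( \Pi \in \A \) be the projection onto the image of \( MM^{\mathsf T} + M^{\mathsf T}M \). The map \( w(x) = v(x) \oplus \Pi\delta_x \) is injective and coherent. Its values span a space \( U \) of dimension at most \( m+2m' \). Since \( M = \Pi M \Pi \), there is a bilinear form \( \phi \) on \( U \) with \( M(x,y) = \phi(w(x),w(y)) \).

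Let \( U_i(x) \) be the span of \( w(B_i(x)) \). By Lemma~\ref{homog}, for bounded \( i \) its dimension does not depend on \( x \). So there is \( i < \dim U \) with \( U_i(x) = U_{i+1}(x) \) for all \( x \). For adjacent \( x,x' \) this gives \( U_i(x') \subseteq U_i(x) \). By connectivity, \( U_i(x) = U \) for all \( x \).

Fix any \( k \geq \max\{k_0, m+2m'\} \). A \( k \)-isomorphism \( \alpha \) from \( x \) preserves the inner product and the form \( \phi \) on the spanning set \( w(B_k(x)) \). Hence it is induced by a unique orthogonal map \( O \) of \( U \), and \( O \) preserves \( \phi \). The extension of \( \alpha \) to \( B_{k+1}(x) \) is also induced by an orthogonal map, which must be \( O \). In particular, \( O \) induces a \( k \)-isomorphism on \( B_k(x') \) for every neighbour \( x' \) of \( x \).

Start with any frame and continue in this way along paths from \( o \). We find that \( O \) induces a \( (k+1) \)-isomorphism on every ball of radius \( k+1 \). Thus \( O \) permutes \( w(\Omega) \). The resulting permutation of \( \Omega \) lies in \( H \), extends the given frame and preserves \( M \). By the first paragraph, all elements of \( H \) arise in this way. Since \( k \) can be arbitrarily large, both claims follow using Lemma~\ref{extend}.
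\end{proof}

Thus \( H \) is transitive, and the stabilizer \( G \) of \( o \) has bounded order \( \omega_{k_0} \). Since \( H \) preserves \( E \), it acts faithfully on \( \R^m \) by orthogonal matrices, with \( hv(x) = v(hx) \). Below, \( \|h-I\| \) denotes the Hilbert--Schmidt norm.

\begin{lemma}\label{regular}
The group \( H \) has a regular abelian normal subgroup \( V \).
\end{lemma}
\begin{proof}
By Jordan's theorem~\cite[Theorem~36.13]{CR}, a finite subgroup of \( \GL_m(\mathbb{C}) \) has an abelian normal subgroup of index bounded in terms of \( m \). So for some bounded \( j \), the \( j \)-th powers of all elements of \( H \) commute. For a sufficiently small fixed \( \eta > 0 \), the inequality \( \|h-I\| < \eta \) implies that distinct eigenvalues of \( h \) have distinct \( j \)-th powers. Then \( h \) is a polynomial in \( h^j \). Consequently the elements with \( \|h-I\| < \eta \) generate an abelian normal subgroup \( V \). It remains to show that \( V \) is transitive.

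Put \( P(h) = (1-\|h-I\|^2/(4m))^e \in [0,1] \). Choose the fixed integer \( e \) so that \( P(h) < 1/(2|G|) \) whenever \( \|h-I\| \geq \eta \). Define
\[ f(x) = \sum_{h \in H,\ ho = x} P(h). \]
Then \( 0 \leq f(x) \leq |G| \) and \( f(o) \geq 1 \).

Fix \( k \geq k_0 \) such that \( v(B_k(o)) \) spans \( \R^m \), as in the previous proof. The matrix \( h \) depends linearly on the vectors \( v(hy) \), \( y \in B_k(o) \). So Lemmas~\ref{count} and~\ref{global} give \( f(x) = \langle \ell,T(x) \rangle \) for a coherent map \( T \) of bounded dimension \( m' \). Let \( \Pi \in \A \) be the projection onto the image of the Gram matrix of \( T \). Then \( \Pi f = f \). The vectors \( w(x) = \sqrt n\, \Pi\delta_x \) have length \( \sqrt{m'} \) and span a space of dimension \( m' \). Moreover,
\[ |f(x)-f(y)| = |\langle f, \Pi(\delta_x-\delta_y) \rangle| \leq |G|\, \|w(x)-w(y)\|. \]

Let \( S \) be the relation consisting of pairs of distinct points with \( \|w(x)-w(y)\| \leq 1/(2|G|) \). It is nonempty by the packing bound, and \( H \)-invariant by Lemma~\ref{global}. If \( x \in S(o) \), then \( f(x) \geq 1/2 \). So some \( h \) with \( ho = x \) satisfies \( P(h) \geq 1/(2|G|) \), and this \( h \) lies in \( V \). Since \( H \) is transitive and \( V \) is normal, each pair in \( S \) lies in one \( V \)-orbit. As \( S \) is connected, \( V \) is transitive.
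\end{proof}

Identify \( \Omega \) with the additive group \( V \) so that \( o = 0 \). Then \( H = VG \), and \( G \) acts on \( V \) by automorphisms.

Let \( \mathcal B \) be the space of functions \( \phi \colon V \to \R \) for which the matrix \( (\phi(y-x))_{x,y} \) lies in \( \A \). It is closed under convolution and pointwise products. Call a subset of \( V \) \emph{admissible} if its indicator lies in \( \mathcal B \). Level sets of functions in \( \mathcal B \) are admissible. By primitivity, an admissible set containing a nonzero element generates \( V \). For an integer \( j \) and \( Z \subseteq V \), put \( jZ = \{ jz \mid z \in Z \} \).

\begin{lemma}\label{elem}
We have \( V \simeq \F_p^d \) with \( p \to \infty \). If \( Z \) is admissible and \( 1 \leq j < p \), then \( jZ \) is admissible. The group \( H \) preserves all colours.
\end{lemma}
\begin{proof}
Let \( \rho \) be the least distance between distinct points of \( v(\Omega) \), and put \( Y = \{ y \in V \mid \|v(y)-v(0)\| = \rho \} \). This set is nonempty and admissible, and \( Y = -Y \). The packing bound gives \( |Y| \leq 3^m \) and \( \rho \to 0 \).

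Let \( q \) be a prime and let \( Z \) be admissible. The \( q \)-fold convolution of the indicator of \( Z \) is congruent modulo \( q \) to the function
\[ a \mapsto |\{ z \in Z \mid qz = a \}|. \]
So \( qZ \) is admissible, provided that none of these numbers is a positive multiple of \( q \).

For \( Z = Y \), this condition is clear if \( q > |Y| \). Suppose that \( q \leq |Y| \) and that \( qy = qy' \) for distinct \( y,y' \in Y \). Translation by \( y-y' \) acts on \( \R^m \) as a matrix \( h \) of order \( q \), and it moves every \( v(x) \) by the same distance \( \|v(y)-v(y')\| \leq 2\rho \). By~\eqref{tight},
\[ 4\rho^2 \geq \frac1n \sum_x \|(h-I)v(x)\|^2 = \frac{\|h-I\|^2}{m} \geq \frac{|1-\exp(2\pi i/q)|^2}{m}. \]
This is impossible for large \( n \). Hence \( qY \) is admissible for every prime \( q \).

Let \( p \) be a prime dividing \( n \). The set \( pY \) lies in the proper subgroup \( pV \), so \( pY = \{0\} \). Since \( Y \) generates \( V \), we get \( V \simeq \F_p^d \) with \( d \leq |Y| \). In particular, \( p \to \infty \). Multiplication by any prime \( q < p \) is injective on \( V \), so it preserves admissibility. This proves the second claim.

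The adjacency matrices of the Cayley graphs of the sets \( jY \), \( 1 \leq j \leq |Y| \), are commuting symmetric elements of \( \A \). Their eigenvalues on a character \( \chi \) of \( V \) are the power sums \( \sum_{y \in Y} \chi(y)^j \). These sums determine the multiset of values of \( \chi \) on \( Y \), and \( \chi \) is determined by its restriction to \( Y \). Hence the common eigenspaces have dimension at most \( |Y|! \).

The projections \( \Pi_i \) onto these eigenspaces lie in \( \A \) and sum to \( I \). Every \( M \in \A \) is therefore a sum of matrices \( M\Pi_i \in \A \) of rank at most \( |Y|! \). By Lemma~\ref{global}, the group \( H \) preserves \( M \).
\end{proof}

\begin{lemma}\label{schur}
The configuration \( \X \) is the orbital configuration of \( VG \).
\end{lemma}
\begin{proof}
By Lemma~\ref{elem}, the colours are Cayley graphs. Their connection sets, which we call \emph{cells}, are \( G \)-invariant. We must show that the number of cells equals the number of \( G \)-orbits on \( V \).

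Let \( V^* \) be the character group of \( V \), written additively. Write \( \chi \sim \chi' \) if the Fourier transform of every function in \( \mathcal B \) takes the same value at \( \chi \) and \( \chi' \). The complex span of these transforms is a unital algebra under pointwise multiplication, so it consists of all functions constant on equivalence classes. Thus the number of classes equals the number of cells. This span is also closed under convolution.

The classes are \( G \)-invariant, and they are permuted by negation because \( \mathcal B \) consists of real functions. The group \( G \) has equally many orbits on \( V \) and \( V^* \). So it suffices to prove that equivalent characters lie in the same orbit.

Put \( B = B_{k_0}(0) \). Both \( B \) and \( B-B = B_{2k_0}(0) \) are unions of cells and have bounded size. Call a character \emph{generic} if it is injective on \( B-B \). All but \( O(n/p) \) characters are generic.

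Let \( \chi \) be generic and \( \chi' \sim \chi \). For a cell \( Z \subseteq B-B \), the sets \( jZ \) with \( 1 \leq j \leq |Z| \) are admissible. Comparing power sums, we see that \( \chi \) and \( \chi' \) take the same multiset of values on \( Z \). So there is a cell-preserving permutation \( \alpha \) of \( B-B \) with \( \chi' \circ \alpha = \chi \), and \( \chi' \) is generic as well.

For \( x,y \in B \), the elements \( \alpha(y)-\alpha(x) \) and \( \alpha(y-x) \) of \( B-B \) have the same value under \( \chi' \), so they coincide. Hence \( \alpha \) restricts to a \( k_0 \)-isomorphism from \( 0 \) to itself. By Lemma~\ref{global}, this isomorphism extends to some \( g \in G \). Since \( B \) generates \( V \), we obtain \( \chi' \circ g = \chi \). Thus the class of a generic character is an orbit.

Now let \( \chi \sim \chi' \) be arbitrary, and let \( \psi \in V^* \). The convolution of the indicators of the classes of \( \psi+\chi \) and \( -\psi \) is positive at \( \chi \), and hence at \( \chi' \). So there is \( \psi' \sim \psi \) with \( \psi'+\chi' \sim \psi+\chi \).

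For all but \( O(n/p) \) choices of \( \psi \), both \( \psi \) and \( \psi+\chi \) are generic. Then \( \psi' = g\psi \) and \( \psi'+\chi' = g'(\psi+\chi) \) for some \( g,g' \in G \), whence
\[ (g'-g)\psi = \chi' - g'\chi. \]
For each pair \( g \neq g' \), this equation has at most \( n/p \) solutions \( \psi \). Since \( |G| \) is bounded and \( p \to \infty \), some \( \psi \) gives \( g = g' \). Then \( \chi' = g\chi \), as required.
\end{proof}

By Higman's criterion, \( VG \) is primitive. This completes the analysis of our sequence.

\subsection{The order of the diameter}

\begin{lemma}\label{lattice}
Let \( G \) be a finite group, and let \( V \) be a faithful irreducible \( \F_pG \)-module of size \( n \), where \( p \) is sufficiently large in terms of \( G \). Then \( V \) is a quotient of a \( \Z G \)-lattice \( \Lambda \) of some rank \( r \leq |G| \) which is irreducible over \( \Q \), such that the directed and undirected orbital diameters of \( VG \) both lie between two positive multiples of \( n^{1/r} \). The constants depend only on \( G \).
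\end{lemma}
\begin{proof}
Write \( \Q G \) as a direct sum of minimal left ideals \( W_i \), and let \( \Lambda_i = W_i \cap \Z G \) have rank \( r_i \). The sum of the \( \Lambda_i \) has finite index in \( \Z G \), and we may assume that \( p \) does not divide this index. For each nonzero \( x \in V \), some \( \Lambda_i x \) is then nonzero, and hence equal to \( V \). Among the \( \Lambda_i \) having \( V \) as a quotient, choose \( \Lambda \) of least rank \( r \).

Suppose that \( \Lambda_i x = V \). The kernel of the map \( a \mapsto ax \) is a \( G \)-invariant sublattice of index \( n \) in \( \Lambda_i \). By Minkowski's theorem, it contains a nonzero element of \( \ell^1 \)-norm \( O(n^{1/r_i}) \). The \( G \)-orbit of this element spans \( W_i \) and consists of elements of the same norm. So every coset of the kernel has a representative of norm \( O(n^{1/r_i}) \). Thus every vector of \( V \) is a sum of \( O(n^{1/r}) \) elements of \( \pm Gx \), which bounds the undirected diameter.

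If \( G \neq 1 \), then \( V \) has no nonzero fixed vectors, so \( \sum_{g \in G} gx = 0 \). Hence the directed diameter is at most \( |G| \) times the undirected one. If \( G = 1 \), then \( r = 1 \) and the directed diameter is \( n-1 \).

For the lower bound, some vector of a fixed basis of \( \Lambda \) has a nonzero image \( x \in V \). A sum of at most \( k \) elements of \( \pm Gx \) is the image of a lattice vector of norm \( O(k) \). There are only \( O(k^r) \) such vectors, so the orbital graph of \( Gx \) has undirected diameter at least a positive multiple of \( n^{1/r} \).
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
By Lemma~\ref{directed}, for large \( n \) the hypothesis implies \( \diam(\X) \geq n^{\eps'} \), where \( \eps' > 0 \) depends only on \( \eps \). We claim that for some \( C_0 = C_0(\eps) \), every such configuration on at least \( C_0 \) points is the orbital configuration of a primitive affine group \( VG \) with \( |G| \leq C_0 \). Otherwise, choosing a counterexample for each \( C_0 = 1,2,\dots \) gives a sequence which contradicts the conclusion of Sections~\ref{secLocal}--\ref{secGlobal}, applied with \( \eps' \).

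There are finitely many possibilities for the abstract group \( G \). Irreducibility gives \( d \leq |G| \), so \( p \) is large when \( n \) is large. Lemma~\ref{lattice} provides a lattice \( \Lambda \simeq \Z^r \) and the required bounds for the diameters. Since \( V \) is a faithful quotient of \( \Lambda \), the group \( G \) embeds into \( \GL_r(\Z) \), and \( d \leq r \). Finally, \( n^\eps \leq \diamd(\X) = O(n^{1/r}) \) with \( r \leq C_0 \), which forces \( r \leq 1/\eps \) for large \( n \). \qed

\smallskip

\noindent\textit{Proof of Corollary~\ref{limits}.}
The first statement follows because \( \eps \) in Theorem~\ref{main} is arbitrary. If \( \theta > 0 \) is a limit point, the theorem with \( \eps = \theta/2 \) shows that \( \theta = 1/r \) for an integer \( r \). The examples in the introduction realize all these values, as well as \( 0 \). \qed

\end{document}
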